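# The Individual Secrecy Capacity Region and the Capacity-Equivocation Region of the Gaussian MIMO Broadcast Channel Are Uncomputable

Claude

*Autonomous unpublished manuscript*

## Abstract

A transmitter sends two independent messages to two receivers over a Gaussian MIMO broadcast channel while an external eavesdropper listens. If the pair of messages must be jointly secret, secret dirty-paper coding is optimal and the capacity region is an explicit union of log-determinant regions. We show that this solution does not extend to the standard weaker requirements. If each message need only be secret on its own, no algorithm can approximate the capacity region, even within a constant number of bits. The same holds for the capacity-equivocation region, for one confidential and one ordinary message, and for public and confidential messages. Two receivers and one eavesdropper suffice. Our coding scheme aligns two capacity-achieving codebooks at the eavesdropper by a common linear hash. Our converse shows that every nearly optimal code, Gaussian or not, determines an orthogonal matrix through its posterior covariance. The two bounds meet in a matrix optimization of unbounded dimension, which we prove uncomputable using MIP\*=RE.

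## I. Introduction

Multiple antennas let a transmitter favor its intended receivers over an eavesdropper. A basic goal of information-theoretic security is to determine how much secrecy this provides, and at what cost in rate.

Wyner [1] and Csiszár and Körner [2] answered this question for one receiver by finding the whole tradeoff between rate and equivocation. For the Gaussian MIMO wiretap channel, the secrecy capacity was found in [3]–[5] and the capacity-equivocation region in [6].

With several receivers, the two ends of the tradeoff are known. Without secrecy, dirty-paper coding is optimal [7]. When the messages must be jointly secret from an external eavesdropper, secret dirty-paper coding is optimal, as shown by Bagherikaram, Motahari and Khandani [8] and by Ekrem and Ulukus [9].

Between these ends, results have required additional structure. Ekrem and Ulukus [10] studied public and confidential messages and matched their bounds in several degraded cases. Individual secrecy, in which each message is secret but the pair need not be, was studied in [11], [12] and solved for degraded Gaussian channels [12]. The general MIMO problems have remained open.

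In this paper we show that these problems have no computable solution, already for two receivers. In particular, the secrecy definition of [8] has two individual conditions and one joint condition, and deleting the joint condition turns an explicit region into an uncomputable one. No optimization over finitely many covariance matrices describes the new region, and no computable sequence of outer bounds converges to it. The number of antennas in our construction is unbounded, and we make no claim about a fixed number of antennas.

The closest earlier result is due to Wydaeghe [13], who used MIP\*=RE [14] to prove uncomputability for Gaussian relay networks and interference channels with many nodes. He also surveys recent results for discrete channels. We share with [13] the idea that signal subspaces of a long block can encode a quantum strategy. There the constraints are imposed by many separately encoded signals. Here one encoder knows both messages, and all constraints must be imposed through three observations. Our converse is different and rests on the Hessian of mutual information in the matrix SNR. The coding scheme uses the common linear hash of Körner and Marton [15], whose lattice analogue was applied to secrecy in [16], together with the familiar use of one message as a key for another [11], [12].

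Section II gives the model and the main theorem. Section III proves an extremal inequality. Section IV turns it into coding and converse theorems for a class of channels. Section V proves uncomputability, and Section VI concludes.

## II. Preliminaries

The receivers and the eavesdropper observe

$$\mathbf y_1=\mathbf H_1\mathbf x+\mathbf n_1,\qquad \mathbf y_2=\mathbf H_2\mathbf x+\mathbf n_2,\qquad \mathbf z=\mathbf H_3\mathbf x+\mathbf n_3 ,$$

where

- $\mathbf x\in\mathbb R^t$, and the gain matrices are fixed and known to all;
- the noises are Gaussian and independent over time, with positive definite covariances;
- the input obeys either the *covariance constraint* $\frac1n\sum_i\mathbb E\,\mathbf x_i\mathbf x_i^T\preceq PI$ or the weaker *total power constraint* $\frac1n\sum_i\mathbb E|\mathbf x_i|^2\le tP$.

A channel is *rational* if its gains, its noise covariances and $P$ are rational. The messages $W_1,W_2$ are independent and uniform, and the encoder may be stochastic. Capital letters denote blocks of $n$ samples. Logarithms are natural, $|G|$ is a determinant, and $\langle B,G\rangle=\operatorname{tr}B^TG$. We write $G$ also for $G\otimes I_\ell$.

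**Definition 1.** Consider a sequence of codes with vanishing error probability and $\liminf\frac1nH(W_k)\ge R_k$. It achieves $(R_1,R_2)$ with *individual secrecy* if $\frac1nI(W_k;Z)\to0$ for $k=1,2$. The secrecy is *strong* if this holds without the factor $1/n$. It achieves the *rate-equivocation triple* $(R_1,R_2,R_e)$ if $\liminf\frac1nH(W_1,W_2|Z)\ge R_e$.

**Definition 2.** $\mathsf C_{\rm ind}$ is the supremum of $R$ such that $(R,R)$ is achievable with strong individual secrecy under the covariance constraint. $\mathsf C_{\rm eq}$ is the supremum of $R$ such that the triple $(R,R,R)$ is achievable under the total power constraint.

Since $H(W_1,W_2|Z)\ge H(W_1|Z)$, we have $\mathsf C_{\rm ind}\le\mathsf C_{\rm eq}$. Our main result covers everything between the two.

**Theorem 1.** *No algorithm, given a rational channel, prints rational numbers $a_1,a_2,\dots$ with $\mathsf C_{\rm ind}\le\inf_ia_i\le\mathsf C_{\rm eq}$.*

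**Corollary 1.** *Let $e(t)$ be a computable integer function with $e(t)/t\to0$. Under either input constraint, no algorithm approximates any of the following regions within Hausdorff distance $e(t)$ for all rational two-receiver channels:*

1. *the individual secrecy capacity region, weak or strong;*
2. *the capacity-equivocation region;*
3. *the capacity region when $W_1$ is confidential and $W_2$ is not;*
4. *the region of public and confidential rates $(R_{p1},R_{s1},R_{p2},R_{s2})$ of [10].*

*Proof.* Maximize $\min(R_1,R_2)$ in cases 1 and 3, $\min(R_1,R_2,R_e)$ in case 2, and $\min(R_{s1},R_{p2})$ in case 4. Each maximum lies in $[\mathsf C_{\rm ind},\mathsf C_{\rm eq}]$, and an approximation of the region gives it within $e(t)$.

Apply the supposed algorithm to $N$ parallel copies of a channel, and call the resulting estimate $b_N$. Independent centered codes on the copies achieve $N\mathsf C_{\rm ind}$. A code for the copies is a code of $N$ times the length for one channel, so their $\mathsf C_{\rm eq}$ is at most $N$ times that of one channel. The numbers $a_N=(b_N+e(Nt))/N$ then contradict Theorem 1. ∎

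We will use some standard facts. Let $V$ be a random matrix with $n$ columns and finite second moments, and let $Q$ be arbitrary side information. For $\Gamma\succeq0$, let $V^\Gamma$ be $\Gamma^{1/2}V$ plus fresh standard Gaussian noise. Put

$$F(\Gamma)=\tfrac1nI(V;V^\Gamma|Q),\qquad \Sigma(\Gamma)=\operatorname{Cov}(\operatorname{vec}V\,|\,V^\Gamma,Q).$$

Define the MMSE matrix $M(\Gamma)$ by $\langle M(\Gamma),B\rangle=\frac1n\mathbb E\operatorname{tr}B\Sigma(\Gamma)$. Then [17], [18]:

- **(F1)** Independent observations at $\Gamma$ and $\Gamma'$ are equivalent to one at $\Gamma+\Gamma'$. The function $F$ is nondecreasing and concave, and $F(0)=0$.
- **(F2)** For $\Gamma\succ0$ we have $\nabla F=M/2$. The second derivative of $F$ in a symmetric direction $B$ is $-\frac1{2n}\mathbb E\|\Sigma^{1/2}B\Sigma^{1/2}\|_F^2$.
- **(F3)** $M$ is nonincreasing and $0\preceq M(\Gamma)\preceq\Gamma^{-1}$. Hence $F(\Gamma')-F(\Gamma)\le\frac12\log(|\Gamma'|/|\Gamma|)$ for $0\prec\Gamma\preceq\Gamma'$.

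No higher moments of $V$ are needed in (F2), because for $\Gamma\succ0$ the moments of the estimation error are controlled by those of the noise.

## III. An Extremal Problem for Three Gaussian Observations

Fix a diagonal $m\times m$ matrix $A$ with $0\prec A\prec I$ and a symmetric $2m\times2m$ matrix $\Theta$. For an orthogonal matrix $U\in O(m\ell)$, set

$$\Gamma(u,s)=\begin{pmatrix}uI-sA&0\\0&sI\end{pmatrix},\qquad \Delta=\begin{pmatrix}-A&0\\0&I\end{pmatrix},\qquad J_U=\begin{pmatrix}I\\UA^{1/2}\end{pmatrix}.$$

Note that

$$J_U^T\,\Gamma(u,s)\,J_U=uI .\tag{1}$$

A signal in the range of $J_U$ is therefore received equally well at all values of $s$.

**Definition 3.** Let

$$\Pi(A,\Theta)=\sup_{\ell\ge1,\;U\in O(m\ell)}\tfrac1\ell\operatorname{tr}J_U^T\Theta J_U ,$$

$$\Omega(\varepsilon)=\sup_{n,V,Q}\Big[\min\big\{F(\Gamma(2,0))-\tfrac m2\log2,\;F(\Gamma(1,1))\big\}-F\big(\Gamma(1,\tfrac12)-\varepsilon\Theta\big)\Big],\tag{2}$$

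where $V$ has $2m$ rows and no power constraint is imposed.

The next theorem says that, to first order in $\varepsilon$, no distribution does better in (2) than a high-power Gaussian signal on the range of some $J_U$.

**Theorem 2.** $\displaystyle\limsup_{\varepsilon\downarrow0}\Omega(\varepsilon)/\varepsilon\le\Pi(A,\Theta)/2$.

*Proof.* Suppose not. Then there are $b>\Pi/2$, a sequence $\varepsilon_j\downarrow0$, and $(n_j,V_j,Q_j)$ for which the bracket in (2) is at least $b\varepsilon_j$. Put $f_j=F_j-F_j(\Gamma(1,\frac12))$. By (F3), a subsequence converges locally uniformly on the positive definite cone to a concave function $f$. Write $\phi_j(u,s)=f_j(\Gamma(u,s))$ and $\phi(u,s)=f(\Gamma(u,s))$.

*1) The limit function.* By assumption, $\liminf\phi_j(2,0)\ge\frac m2\log2$ and $\liminf\phi_j(1,1)\ge0$. Applying (F3) to the first $m$ rows gives

$$\phi_j(u',0)-\phi_j(u,0)\le\tfrac m2\log(u'/u),\qquad u'\ge u>0 .$$

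Concavity gives $\phi_j(1,0)+\phi_j(1,1)\le0$. Together these force $\phi_j(1,1)\to0$ and $\phi_j(u,0)\to\frac m2\log u$ for $1\le u\le2$.

The concave functions $\phi_j(1,\cdot)$ thus tend to zero at $0,\frac12,1$, so $\phi(1,s)=0$ for $0<s\le1$. Moreover, $\Gamma(1+v,s)=(1-s)\Gamma(1+\frac v{1-s},0)+s\Gamma(1,1)$. For $0\le v\le1-s$, concavity gives

$$\phi(1+v,s)\ge(1-s)\frac m2\log\Big(1+\frac v{1-s}\Big)\ge\frac{mv}2-\frac{mv^2}{4(1-s)} .\tag{3}$$

*2) Its gradient.* Let $\Gamma=\Gamma(1,s)$ with $0<s<1$. Let $M^+$ be a limit point of $M_j((1-\theta)\Gamma)$ as first $j\to\infty$ and then $\theta\downarrow0$. Then $M^+/2$ is a supergradient of $f$ at $\Gamma$, and $M^+\preceq\Gamma^{-1}$.

Let $M/2$ be any supergradient at $\Gamma$. For $B\succeq0$ and small $x>0$, we have $x\langle M,B\rangle/2\le f(\Gamma)-f(\Gamma-xB)$. By the monotonicity in (F3), the right side is at most $\liminf_jx\langle M_j((1-\theta)\Gamma),B\rangle/2$ once $xB\preceq\theta\Gamma$. Hence $M\preceq M^+\preceq\Gamma^{-1}$.

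Since $f$ is constant on the segment $\{\Gamma(1,s):0<s<1\}$, we have $\langle M,\Delta\rangle=0$, and $M/2$ is a supergradient at every point of the segment. So $M_{11}\preceq(I-sA)^{-1}$ for all $s$, that is, $M_{11}\preceq I$. By (3), $\operatorname{tr}M_{11}\ge m$. It follows that $M_{11}=I$ and $\operatorname{tr}M_{22}=\operatorname{tr}A$.

All supergradients therefore have the same trace, and $M\preceq M^+$ forces $M=M^+$. Thus $f$ is differentiable along the segment, with a constant gradient $M^*/2$ and $M^*_{11}=I$. By [19, Theorem 24.5],

$$M_j(\Gamma_j)\to M^*\quad\text{whenever }\Gamma_j\to\Gamma(1,s),\ 0<s<1.\tag{4}$$

The minimum in (2) is at most $\min\{F_j(\Gamma(1,0)),F_j(\Gamma(1,1))\}\le F_j(\Gamma(1,\frac12))$. By concavity,

$$b\varepsilon_j\le\tfrac12\varepsilon_j\big\langle M_j\big(\Gamma(1,\tfrac12)-\varepsilon_j\Theta\big),\Theta\big\rangle .$$

So $2b\le\langle M^*,\Theta\rangle$. It remains to prove $\langle M^*,\Theta\rangle\le\Pi$.

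*3) The posterior covariance.* Fix $\sigma,\omega\in(0,\frac12)$. Draw $s$ from a smooth density $\chi$ with compact support in $(0,\sigma)$. Independently, draw $v$ from the density $2(\omega-v)/\omega^2$ on $[0,\omega]$. Let $\Sigma=\Sigma_j(\Gamma(1+v,s))$ and $n=n_j$. Expectations now include $(v,s)$, and limits are taken in the order $j\to\infty$, $\omega\to0$, $\sigma\to0$.

By (4), $\frac1n\mathbb E\operatorname{tr}B\Sigma\to\langle M^*,B\rangle$ for every $B$. By (F2) and Taylor's formula,

$$\tfrac1n\mathbb E\operatorname{tr}\Sigma_{11}^2=\frac4{\omega^2}\,\mathbb E\big[\phi_j(1,s)+\omega\,\partial_u\phi_j(1,s)-\phi_j(1+\omega,s)\big].$$

By (3) and (4), the upper limit in $j$ is at most $m/(1-\sigma)$. Since $\frac1n\mathbb E\operatorname{tr}\Sigma_{11}\to m$, we obtain

$$\tfrac1n\mathbb E\|\Sigma_{11}-I\|_F^2\to0.\tag{5}$$

Next, (F2) and two integrations by parts give

$$\tfrac1n\mathbb E\|\Sigma^{1/2}\Delta\Sigma^{1/2}\|_F^2=-2\,\mathbb E\int\chi''(s)\big(\phi_j(1+v,s)-\tfrac{mv}2\big)\,ds .$$

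By (3) and the tangent bound, $-mv^2/2\le\phi(1+v,s)-mv/2\le0$. The limit in $j$ is therefore at most $m\omega^2\int|\chi''|$, and

$$\tfrac1n\mathbb E\|\Sigma^{1/2}\Delta\Sigma^{1/2}\|_F^2\to0.\tag{6}$$

*4) Extracting an orthogonal matrix.* Fix a realization of $\Sigma$. Let $L=\Sigma^{1/2}$ have block rows $L_1,L_2$, and put $K=A^{1/2}L_1$. Then $L^T\Delta L=L_2^TL_2-K^TK$. Let $\bar L_2=(L_2^TL_2)^{1/2}$ and $\bar K=(K^TK)^{1/2}$.

Write $\|\cdot\|_1$ for the trace norm. Choose $U\in O(mn)$ with $\operatorname{tr}U^TL_2K^T=\|L_2K^T\|_1$. By polar decomposition, this equals $\|\bar L_2\bar K\|_1\ge\operatorname{tr}\bar L_2\bar K$. Hence

$$\|L_2-UK\|_F^2\le\|\bar L_2-\bar K\|_F^2\le\|L^T\Delta L\|_1\le\sqrt{2mn}\,\|L^T\Delta L\|_F .$$

The middle step is the Powers–Størmer inequality [20], $\|X-Y\|_F^2\le\|X^2-Y^2\|_1$ for $X,Y\succeq0$.

Now $\|L-J_UL_1\|_F=\|L_2-UK\|_F$, $L_1L_1^T=\Sigma_{11}$ and $\|J_U\|^2\le2$. Therefore

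$$\|\Sigma-J_UJ_U^T\|_1\le3\sqrt{\operatorname{tr}\Sigma}\,\big(\sqrt{2mn}\,\|L^T\Delta L\|_F\big)^{1/2}+2\sqrt{mn}\,\|\Sigma_{11}-I\|_F .$$

By (5), (6) and the Cauchy–Schwarz inequality, the expectation of the right side, divided by $n$, tends to zero. Since $\frac1n\operatorname{tr}\Theta J_UJ_U^T\le\Pi$ for every $U$, we get $\langle M^*,\Theta\rangle\le\Pi$. This contradicts $b>\Pi/2$. ∎

## IV. The Secure Sum Channel

We now build a broadcast channel whose secrecy performance is governed by $\Pi(A,\Theta)$. Take $\varepsilon,\kappa,P,\Lambda,g>0$ with $\varepsilon\|\Theta\|_F\le\frac14$. Put $d=2m+1$ and define the $d\times d$ matrices

$$G_1^0=\Gamma(2,0)\oplus1,\qquad G_2^0=\Gamma(1,1)\oplus2^m,\qquad G_3^0=\big(\Gamma(1,\tfrac12)-\varepsilon\Theta\big)\oplus1,$$

and $G_k=G_k^0+\kappa I$. Note that $G_3^0\succeq I/4$.

**Definition 4.** The *secure sum channel* has input $(x_0,x_1,x_2)\in\mathbb R\times\mathbb R^d\times\mathbb R^d$, so $t=2d+1$. Its outputs are

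$$\begin{aligned}
y_0&=x_0+\mathcal N(0,1/g), & y_k&=x_k+\mathcal N(0,G_k^{-1}),\quad k=1,2,\\
z_1&=x_1+x_2+\mathcal N(0,I/\Lambda),\qquad & z_2&=x_1+\mathcal N(0,G_3^{-1}),
\end{aligned}$$

with independent noises. Receiver $k$ observes $(y_0,y_k)$, and the eavesdropper observes $z=(z_1,z_2)$.

Giving the receivers independent noises on $x_0$ would change nothing, since only marginal laws matter. Write $C_0=\frac12\log(1+Pg)$ and $C_k=\frac12\log|I+PG_k|$ for $k=1,2$.

We will operate all three links at capacity. Then $W_k$ essentially determines $X_k$, which leaves no room for artificial noise. Given the sum $X_1+X_2$, the remaining uncertainty is a single signal that both receivers can decode. This is how problem (2) arises.

### A. Linear Hashing Scheme and Achievability Proof

**Theorem 3.** *Suppose that*

$$0<\rho\le\tfrac m2\log2+\tfrac\varepsilon2\Pi(A,\Theta)-(m+1)(2\kappa+4/P)\tag{7}$$

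*and $C_0>C_1+C_2-2\rho$. Then $\mathsf C_{\rm ind}\ge C_1+C_2-\rho$.*

The proof uses two aligned codebooks, which are constructed in the Appendix.

**Lemma 1.** *Assume (7). For every $\eta>0$ there are $n$ and finite sets $\mathcal C_1,\mathcal C_2\subset\mathbb R^{d\times n}$ such that independent uniform $X_k\in\mathcal C_k$ satisfy $\mathbb EX_k=0$, $\mathbb EX_kX_k^T\preceq nPI$, and*

$$n(C_k-\eta)\le\log\#\mathcal C_k\le n(C_k+\eta),\qquad H(X_k|Y_k)\le n\eta,\qquad H(X_k|Z)\ge n(\rho-\eta).$$

*Proof of Theorem 3.*

*1) Codebook generation.* Fix a small $\eta$ and use the codebooks of Lemma 1 on $N$ independent blocks. Let $N_k=\lfloor Nn(\rho-2\eta)/\log\#\mathcal C_k\rfloor$. A random permutation of $\mathcal C_k^N$, followed by projection onto $N_k$ coordinates, is a universal hash. Hashing below the conditional entropy rate leaks exponentially little [21]. So there is a bijection

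$$X_k^N\leftrightarrow(S_k,O_k)\in\mathcal C_k^{N_k}\times\mathcal C_k^{N-N_k}\qquad\text{with}\qquad I(S_k;Z^N)\to0 .$$

By the Slepian–Wolf theorem, there is a function $B_k$ of $X_k^N$, of rate $2\eta$, such that $X_k^N$ can be recovered from $(B_k,Y_k^N)$ with vanishing error. Give the alphabet of $O_k$ a cyclic group structure.

*2) Encoding.* Let $W_k=(S_k,O_k',K_k)$, where $O_k'$ and $K_{3-k}$ range over the alphabet of $O_k$. Set $O_k=O_k'+K_{3-k}$ and send the corresponding $X_k^N$. The two words are independent and uniform.

Send $(K_1,K_2,B_1,B_2)$ on antenna $0$, using a code of power $P$ with vanishing maximal error. Its rate is at most $C_1+C_2-2\rho+10\eta+o(1)$, which is below $C_0$ for small $\eta$.

*3) Decoding.* Receiver $k$ decodes antenna $0$, then $X_k^N$, and then $W_k$. Its rate is at least $C_1+C_2-\rho-o(1)$.

*4) Secrecy.* The pair $(O_1,X_2^N)$ is uniform and independent of $W_1$, because it is masked by $(K_2,S_2,O_2')$. The eavesdropper does not observe antenna $0$. Hence $I(W_1;Z^N)=I(S_1;Z^N)\to0$. The same argument applies to $W_2$.

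*5) Input constraint.* The signals $X_1$ and $X_2$ are centered and independent. Run the scheme twice with fresh messages, and reverse the sign of $x_0$ the second time. This cancels the remaining cross-covariances. ∎

### B. Converse Proof

**Theorem 4.** *Choose $c\ge1$ with $G_i\preceq cG_k$ for all $i\in\{1,2,3\}$ and $k\in\{1,2\}$. Suppose $\theta>0$ satisfies $\Lambda\theta^2\ge(1+\theta)\max(\|G_1\|,\|G_2\|)$. If $(R_1,R_2,R_e)$ is achievable under the total power constraint, then*

$$\delta:=C_0+C_1+C_2-R_1-R_2+\frac{1/g+\operatorname{tr}G_1^{-1}+\operatorname{tr}G_2^{-1}}{2P}\ge0$$

*and*

$$R_e\le C_0+\tfrac m2\log2+\Omega(\varepsilon)+\sqrt\delta+2c\delta+2d\theta .$$

*Proof.* Let $W=(W_1,W_2)$ and $D_k=\frac1nI(X_k;Y_k|W_k,Y_0)$.

*1) A high sum rate makes $D_k$ small.* By Fano's inequality and the independence of the messages,

$$n(R_1+R_2)-o(n)\le I(W;Y_0)+\sum_{k=1}^2I(W_k;Y_k|Y_0)\le\sum_{k=0}^2I(X_k;Y_k)-n(D_1+D_2).$$

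Diagonalize the three noise covariances. Let $\nu_i$ and $p_i$ be the noise variance and the average input power in direction $i$, with $i=0$ for antenna $0$. Put $\xi_i=(p_i+\nu_i)/P$. The Gaussian entropy bound gives

$$\tfrac1nI(X_0;Y_0)\le C_0+\tfrac12\log\xi_0,\qquad \tfrac1n\sum_{k=0}^2I(X_k;Y_k)\le C_0+C_1+C_2+\tfrac12\sum_i\log\xi_i .$$

Let $\psi(\xi)=\xi-1-\log\xi\ge0$. The power constraint gives $\sum_i(\xi_i-1)\le\sum_i\nu_i/P$, so

$$D_1+D_2+\tfrac12\psi(\xi_0)\le\delta+o(1).$$

Since $\log\xi\le\sqrt{2\psi(\xi)}$, we conclude that

$$D_1+D_2\le\delta+o(1),\qquad \tfrac1nI(X_0;Y_0)\le C_0+\sqrt\delta+o(1).\tag{8}$$

Put $Q_0=(Y_0,Z_1)$. Removing $Z_1$ from the conditioning can only increase the information that a fresh observation carries about $X_k$. By (F1), $F(cG)\le cF(G)$. Hence

$$I(X_k;X_k^{G_i}|W_k,Q_0)\le ncD_k\qquad(k=1,2;\ i=1,2,3).\tag{9}$$

*2) Given $Z_1$, the two signals are interchangeable.* Let $k'=3-k$ and $G\in\{G_1,G_2\}$. Writing $x_{k'}=(x_1+x_2)-x_k$ and using the choice of $\theta$, we obtain

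$$\Lambda|x_1+x_2|^2+x_{k'}^TGx_{k'}\le(1+\theta)\big(\Lambda|x_1+x_2|^2+x_k^TGx_k\big).$$

Both sides are positive definite SNR forms for the $2d$-dimensional input $(x_1,x_2)$. By (F1) and (F3),

$$I(X_{k'};X_{k'}^G|Q_0)\le I(X_k;X_k^G|Q_0)+nd\theta .\tag{10}$$

The same inequality holds with $W_k$ added to the conditioning.

*3) Bounding the equivocation.* Let $\Phi(G)=\frac1nI(X_1;X_1^G|Q_0)$. Fano's inequality, (10) and (9) give

$$H(W_{k'}|W_k,Q_0)\le I(X_{k'};Y_{k'}|W_k,Q_0)+o(n)\le n(cD_k+d\theta)+o(n).$$

Also, using (10) when $k=2$,

$$H(W_k|Q_0)\le I(X_k;Y_k|Q_0)+o(n)\le n(\Phi(G_k)+d\theta)+o(n).$$

Finally, by (9),

$$I(W;Z_2|Q_0)\ge I(W_1;Z_2|Q_0)\ge n(\Phi(G_3)-cD_1).$$

Substitute these bounds into $H(W|Z)\le I(X_0;Y_0)+H(W|Q_0)-I(W;Z_2|Q_0)$. With (8), we get

$$\tfrac1nH(W|Z)\le C_0+\min_{k=1,2}\Phi(G_k)-\Phi(G_3)+\sqrt\delta+2c\delta+2d\theta+o(1).$$

*4) Reduction to (2).* Let $G_0=(0_{2m}\oplus1)+\kappa I$. Take $V$ to be the first $2m$ rows of $X_1$, and take $Q=(Q_0,X_1^{G_0})$. By (F1),

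$$\Phi(G_1)-\Phi(G_0)=F(\Gamma(2,0)),\qquad \Phi(G_3)-\Phi(G_0)=F\big(\Gamma(1,\tfrac12)-\varepsilon\Theta\big).$$

Applying (F3) to the increase in the last coordinate gives $\Phi(G_2)-\Phi(G_0)\le F(\Gamma(1,1))+\frac m2\log2$. Therefore $\min_k\Phi(G_k)-\Phi(G_3)\le\frac m2\log2+\Omega(\varepsilon)$. ∎

## V. The Uncomputability of the Capacity Regions

### A. From Nonlocal Games to Orthogonal Matrices

For real $\ell\times\ell$ matrices, let $\tau=\operatorname{tr}/\ell$ and $\|X\|_2^2=\tau(X^TX)$. A *measurement* is a family of orthogonal projections that sum to $I$. We use MIP\*=RE in its tracial form, which is derived from [14] in, for example, [13, Section 4]. Real matrices suffice, because complex ones can be written in real form.

**Theorem 5** (Ji, Natarajan, Vidick, Wright and Yuen [14]). *From a Turing machine one can compute finite sets of questions $x,y$ and answers $a,b$, and rational weights $\mu(x,y,a,b)\ge0$, with the following property. Assign a measurement $(E_{xa})_a$ to each question, in any common finite dimension, and consider*

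$$\sum\mu(x,y,a,b)\,\tau(E_{xa}E_{yb}).\tag{11}$$

*If the machine halts, some assignment makes (11) equal to $1$. Otherwise (11) is always at most $\frac12$.*

For rational coefficients $\alpha_{ij},\beta_i$, define

$$\nu(\alpha,\beta)=\sup_{\ell\ge1,\;U_1,\dots,U_m\in O(\ell)}\Big[\sum_{i<j}\alpha_{ij}\tau(U_iU_j)+\sum_i\beta_i\tau(U_i)\Big].$$

The next lemma is in the spirit of the hardness of tilted XOR games [22]. We prove the form that we need.

**Lemma 2.** *The set of rational $(\alpha,\beta,q)$ with $\nu(\alpha,\beta)<q$ is not recursively enumerable.*

*Proof.* For each $(x,a)$ take three orthogonal variables $U_{xa,i}$, with $i$ read modulo $3$. Put $E_{xa,i}=(I-U_{xa,i})/2$ and

$$\begin{aligned}
w&=\sum\mu(x,y,a,b)\,\tau(E_{xa,1}E_{yb,2}),\\
p_1&=\sum_{x,a,i}\big(1-\tau(U_{xa,i}U_{xa,i+1})\big)=\tfrac12\sum_{x,a,i}\|U_{xa,i}^T-U_{xa,i+1}\|_2^2,\\
p_2&=\sum_x\tau\Big(\big(I-\sum_aE_{xa,1}\big)\big(I-\sum_bE_{xb,2}\big)\Big).
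\end{aligned}$$

For an integer $\lambda\ge1$, let $\nu_\lambda=\sup(w-\lambda p_2-\lambda^3p_1)$. Up to a rational constant, this has the form $\nu(\alpha,\beta)$. If the machine halts, then $\nu_\lambda\ge1$ for all $\lambda$.

Suppose it does not halt. All constants below are independent of $\ell$ and $\lambda$. Going around the three indices shows that $U_{xa,1}$ is within $O(\sqrt{p_1})$ of its transpose and of the other two variables. So all three are within $O(\sqrt{p_1})$ of one symmetric orthogonal matrix $I-2E_{xa}$, namely the sign of the symmetric part of $U_{xa,1}$. Let $\bar w$ be (11) for these projections, and let $\bar p=\sum_x\|I-\sum_aE_{xa}\|_2^2$. Then

$$w-\lambda p_2-\lambda^3p_1\le\bar w-\lambda\bar p+O(\lambda\sqrt{p_1})-\lambda^3p_1\le\bar w-\lambda\bar p+O(1/\lambda).$$

We now round the projections to measurements. Fix $x$ and let $S=\sum_aE_{xa}$. Then

$$\sum_{a\ne b}\|E_{xa}E_{xb}\|_2^2=\tau(S^2-S)=O(\bar p^{1/2}).$$

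Number the answers $1,2,\dots$ and put $T=\sum_aaE_{xa}$. Let $E'_{xa}$ be the spectral projection of $T$ for the points nearest to $a$, with ties broken arbitrarily. These projections form a measurement, and

$$\|(I-E'_{xa})E_{xa}\|_2\le2\|(T-aI)E_{xa}\|_2=O(\bar p^{1/4}).$$

It follows that $E'_{xa}$, $E'_{xa}S$, $E'_{xa}E_{xa}$ and $E_{xa}$ differ by $O(\bar p^{1/4})$. By Theorem 5, $\bar w\le\frac12+O(\bar p^{1/4})$. Hence $\limsup_\lambda\nu_\lambda\le\frac12$.

The machine therefore fails to halt if and only if $\nu_\lambda<1$ for some $\lambda$. The set of machines that do not halt is not recursively enumerable. ∎

We next pack the $m$ orthogonal matrices into one.

**Theorem 6.** *The set of rational $(A,\Theta,q)$ with $\Pi(A,\Theta)<q$ is not recursively enumerable.*

*Proof.* Given $(\alpha,\beta)$, let $A=\operatorname{diag}(a_i)$ with $a_i=(i/(m+1))^2$, and let $w_{ij}=(a_i-a_j)^2/2$. For $i<j$ put $b_{ij}=w_{ij}$ and $b_{ji}=-\alpha_{ij}$. For rational $0<\eta\le1$, let $B$ have off-diagonal entries $\eta b_{ij}$ and diagonal entries $\eta^2\beta_i/2$. Set

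$$\Theta_\eta=\begin{pmatrix}0&A^{-1/2}B^T\\BA^{-1/2}&A\end{pmatrix}.$$

Split $U\in O(m\ell)$ into $\ell\times\ell$ blocks $U_{ij}$. The values $\|U_{ij}\|_2^2$ sum to one along every row and column. Hence $\frac1\ell\operatorname{tr}J_U^T\Theta_\eta J_U=\operatorname{tr}A^2+f(U)$, where

$$f(U)=\sum_{i\ne j}\big[-w_{ij}\|U_{ij}\|_2^2+2\eta\,b_{ij}\tau(U_{ij})\big]+\eta^2\sum_i\beta_i\tau(U_{ii}).$$

We claim that

$$\sup_{\ell,U}f(U)=\eta^2\Big(\nu(\alpha,\beta)+\sum_{i<j}\frac{b_{ij}^2+b_{ji}^2}{2w_{ij}}\Big)+O(\eta^3).\tag{12}$$

All implied constants below are computable from $(\alpha,\beta)$ and independent of $\ell$. Given (12), an enumeration of upper bounds on $\Pi$ would give one for $\nu$, contrary to Lemma 2.

For orthogonal $U_1,\dots,U_m$, put $R_{ij}=b_{ij}I-b_{ji}U_iU_j$. For $i<j$,

$$\frac{\|R_{ij}\|_2^2+\|R_{ji}\|_2^2}{4w_{ij}}=\frac{b_{ij}^2+b_{ji}^2}{2w_{ij}}+\alpha_{ij}\tau(U_iU_j).$$

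So it suffices to compare $f$ with $\eta^2h$, where

$$h=\sum_{i\ne j}\frac{\|R_{ij}\|_2^2}{4w_{ij}}+\sum_i\beta_i\tau(U_i).$$

*Lower bound.* Let $K_{ii}=0$ and $K_{ij}=(b_{ij}U_i^T-b_{ji}U_j)/(2w_{ij})$. The block matrix $K$ is antisymmetric, so $U=\operatorname{diag}(U_i)e^{\eta K}$ is orthogonal. In operator norm,

$$U_{ii}=U_i+O(\eta^2),\qquad U_{ij}=\eta R_{ij}/(2w_{ij})+O(\eta^2).$$

Since $b_{ij}\tau(R_{ij})+b_{ji}\tau(R_{ji})=\|R_{ij}\|_2^2=\|R_{ji}\|_2^2$, substitution gives $f(U)=\eta^2h+O(\eta^3)$.

*Upper bound.* We may assume $f(U)\ge f(I)$. This forces $\|U_{ij}\|_2=O(\eta)$ for $i\ne j$. Write $U_{ii}=U_iS_i$ with $U_i$ orthogonal and $0\preceq S_i\preceq I$. Then

$$\|U_{ii}-U_i\|_2^2\le\tau(I-S_i^2)=\sum_{k\ne i}\|U_{ki}\|_2^2=O(\eta^2).$$

The $(i,j)$ block of $U^TU=I$ now shows that $U_i^TU_{ij}+U_{ji}^TU_j$ is $O(\eta^2)$ in normalized trace norm. Multiply on the right by $U_j^T$ and take the trace. This gives $\tau(U_{ji})=-\tau((U_iU_j)^TU_{ij})+O(\eta^2)$, and so

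$$b_{ij}\tau(U_{ij})+b_{ji}\tau(U_{ji})=\tau(R_{ij}^TU_{ij})+O(\eta^2).$$

Summing over ordered pairs and completing squares,

$$f(U)=\sum_{i\ne j}\big[-w_{ij}\|U_{ij}\|_2^2+\eta\,\tau(R_{ij}^TU_{ij})\big]+\eta^2\sum_i\beta_i\tau(U_i)+O(\eta^3)\le\eta^2h+O(\eta^3).$$

This proves (12). ∎

### B. Proof of Theorem 1

Suppose the algorithm exists, and let $(A,\Theta,q)$ be rational. For positive rationals $(\varepsilon,\kappa,P,\Lambda,g,R)$, put

$$\rho=\tfrac m2\log2+\tfrac\varepsilon2q-(m+1)(2\kappa+4/P).$$

Call the tuple *admissible* if

$$\varepsilon\|\Theta\|_F<\tfrac14,\qquad\rho>0,\qquad C_0>C_1+C_2-2\rho,\qquad R<C_1+C_2-\rho .$$

These are strict inequalities between computable numbers, so the admissible tuples can be enumerated. Run the algorithm in parallel on all the corresponding secure sum channels. Stop if, for some tuple, it prints a number below $R$. We show that this procedure stops exactly when $\Pi(A,\Theta)<q$, which contradicts Theorem 6.

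If $\Pi\ge q$, Theorem 3 gives $\mathsf C_{\rm ind}>R$ for every admissible tuple. The procedure never stops.

If $\Pi<q$, choose the parameters in the following order.

1. By Theorem 2, choose a small $\varepsilon$ with $\gamma:=\varepsilon q/2-\Omega(\varepsilon)>0$ and $\frac m2\log2+\varepsilon q/2>0$.
2. Choose $\kappa$ small. This fixes the constant $c$ of Theorem 4.
3. Choose $\theta$ small, and then $\Lambda$ large enough for Theorem 4.
4. Choose $P$ large. Then choose $g$ and $R$ so that the last two admissibility conditions hold with arbitrarily small slack.

For large $P$, the condition on $C_0$ forces $g\ge1$. So the quantity $\delta$ of Theorem 4 at $R_1=R_2=R$ can be made arbitrarily small, and $R-C_0$ can be made arbitrarily close to $\rho$.

If $\mathsf C_{\rm eq}\ge R$, apply Theorem 4 to triples approaching $(R,R,R)$. It gives

$$\gamma\le(m+1)(2\kappa+4/P)+(C_0+\rho-R)+\sqrt\delta+2c\delta+2d\theta .$$

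Our choices make the right side smaller than $\gamma$. Thus $\mathsf C_{\rm eq}<R$ for this tuple, and the procedure stops. ∎

## VI. Conclusion

The Gaussian MIMO broadcast channel has an explicit capacity region without secrecy and with joint secrecy. We have shown that the individual secrecy capacity region and the capacity-equivocation region are uncomputable. Two receivers are the minimum for this, since the one-receiver tradeoff is known [6].

The cause is that a code for two receivers can choose how its codebooks combine at the eavesdropper. This choice is an orthogonal matrix acting across antennas and time, and no computable bound limits the size needed for a given accuracy. Exact results must therefore restrict the channel, as the degraded results of [10], [12] do. We leave open how few antennas suffice for uncomputability.

## Appendix

### Equivocation Calculation

We prove Lemma 1. It is enough to prove it with $\eta$ replaced by a fixed multiple of $\eta$.

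*1) The subspace.* Choose $\ell$ and $U\in O(m\ell)$ with $\frac\varepsilon{2\ell}\operatorname{tr}J_U^T\Theta J_U\ge\frac\varepsilon2\Pi-\eta$. Let

$$E=\operatorname{range}(J_U)\oplus\mathbb R^\ell\subset\mathbb R^d\otimes\mathbb R^\ell,\qquad r=\dim E=(m+1)\ell .$$

Write $|G|_E$ for the determinant of the compression of $G$ to $E$. Ratios of such determinants can be computed in any basis of $E$. By (1), in the basis given by the columns of $J_U\oplus I$, the forms $G_1^0,G_2^0,G_3^0$ have matrices

$$2I\oplus I,\qquad I\oplus2^mI,\qquad(I-\varepsilon J_U^T\Theta J_U)\oplus I .$$

Also $I+PG_k\succeq PG_k^0$ and $2I+PG_3\preceq P(1+4\kappa+8/P)G_3^0$. Using $\log(1+x)\le x$ and (7), we obtain

$$\frac1{2\ell}\min_{k=1,2}\log\frac{|I+PG_k|_E}{|2I+PG_3|_E}\ge\rho-\eta .\tag{13}$$

*2) The input law.* Treat $\ell$ channel uses as one symbol, and use an orthonormal basis adapted to $E\oplus E^\perp$. Let all coordinates of $X_k=(X_k^E,X_k^\perp)$, $k=1,2$, be independent with law $p$. Here $p$ is a centered Gaussian, truncated and quantized to a fine uniform grid, with variance below $P$.

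We can let $p$ approach $\mathcal N(0,P)$ in such a way that

$$I(X_k;Y_k)\to\ell C_k,\qquad I(X_k^E;Y_k|X_k^\perp)\to\tfrac12\log|I+PG_k|_E,$$

$$\limsup\,[H(p*p)-H(p)]\le\tfrac12\log2 .$$

The first two limits follow from lower semicontinuity and the Gaussian upper bound. The third follows from the entropy of a finely quantized Gaussian and the maximum-entropy bound on the grid.

Let $T=X_1+X_2$ and $\Xi=(T,X_1^\perp,Z_2)$. The eavesdropper's observation is a degraded version of $\Xi$. We have $H(X_1^E|T)=r(2H(p)-H(p*p))$. The vector $X_1^E-T^E/2$ has covariance at most $(P/2)I$, so

$$I(X_1^E;Z_2|T,X_1^\perp)\le\tfrac12\log|I+PG_3/2|_E .$$

Put $h_k=H(X_k^E|Y_k,X_k^\perp)=rH(p)-I(X_k^E;Y_k|X_k^\perp)$. By (13), for $p$ close enough to Gaussian,

$$H(X_1^E|\Xi)-\max(h_1,h_2)\ge\ell(\rho-2\eta).\tag{14}$$

*3) The common hash.* Take $N$ independent symbols, and put $n=N\ell$. Regard grid points as integers modulo a prime larger than the width of the support of $p$. Fix $0<\eta'\le\eta$. For each $k$ form two hashes:

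- a linear hash of $(X_k^\perp)^N$, of length $N(H(X_k^\perp|Y_k)+\eta')$ nats;
- the first $N(h_k+\eta')$ nats of a linear hash of $(X_k^E)^N$, using the **same matrix for both users**.

Random linear maps achieve the Slepian–Wolf bound [23]. We can therefore fix the matrices so that receiver $k$ recovers $X_k^N$ from $Y_k^N$ and its two hashes, with vanishing error.

Let $B$ consist of the four hashes and the types of $X_1^N$ and $X_2^N$. Given $B=b$, the two words are independent and uniform on finite sets $\mathcal C_k(b)$. Moreover,

$$H(X_k^N|Y_k^N,B)=o(n),\qquad H(X_k^N|B)\ge N(I(X_k;Y_k)-2\eta')-o(n).\tag{15}$$

Given $\Xi^N$, both words $(X_k^\perp)^N$ are known. By linearity, the hash of $(X_2^E)^N$ is the hash of $(T^E)^N$ minus that of $(X_1^E)^N$. So $B$ is determined by $\Xi^N$, the two types, and the hash of $(X_1^E)^N$ at the longer of the two lengths. By (14),

$$H(X_1^N|\Xi^N,B)\ge n(\rho-3\eta)-o(n).\tag{16}$$

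*4) Selecting the codebooks.* With probability tending to one, both types have second-moment matrix at most $PI$. Discard all other values of $b$, which changes the averages in (15) and (16) by $o(n)$. For the remaining values, put $e(b)=\frac1nH(X_1^N|\Xi^N,B=b)$ and

$$D(b)=\frac1n\sum_{k=1}^2\Big[H(X_k^N|Y_k^N,B=b)+\big(nC_k-I(X_k^N;Y_k^N|B=b)\big)\Big].$$

The four terms of $D(b)$ are nonnegative. Hence $\frac1n\log\#\mathcal C_k(b)$ is within $D(b)$ of $C_k$, and $e(b)\le C_1+D(b)$.

Fix $\lambda\ge1+(C_1+5\eta)/\eta$. By (15) and (16), we can choose $p$, $\eta'$ and $N$ so that the average of $D$ is at most $\eta/\lambda$ and the average of $e$ is at least $\rho-4\eta$. Some $b$ then has $e(b)-\lambda D(b)\ge\rho-5\eta$. For this $b$,

$$e(b)\ge\rho-5\eta,\qquad D(b)\le\frac{C_1+5\eta}{\lambda-1}\le\eta .$$

Given $T$, each word determines the other. So $H(X_k^N|Z^N,B=b)\ge ne(b)$ for both $k$. Finally, subtract from each codebook its mean. This changes no entropy and does not increase the second moments. ∎
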